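# The resolvent algebra is a Toeplitz algebra: a proof from the Weierstrass theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Fock–Bargmann representation, the resolvent algebra is the norm closure of the Toeplitz operators with symbols in the classical resolvent algebra. We give a short proof. A product of resolvents and the Toeplitz operator of the corresponding classical product are integrals of the same operator-valued function. Their weights differ by a nowhere vanishing factor, and both families of weights span dense subspaces of $L^1(\mathbb R^m)$. The argument applies to any set of field operators, in finitely or infinitely many variables, and gives all the main results of Bauer and Fulsche.

## 1. Introduction

### Setting and statement

Let $J=\{1,\dots,n\}$ or $J=\mathbb N$, and fix numbers $t_j>0$ for $j\in J$. Let $\mu$ be the product, on $\mathbb C^J$, of the Gaussian measures $(\pi t_j)^{-1}e^{-|w_j|^2/t_j}\,dA(w_j)$. The Fock–Bargmann space $F$ is the closure of the holomorphic polynomials in $L^2(\mu)$. Let $P$ be the orthogonal projection onto $F$. The Toeplitz operator with symbol $f$ is
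$$T(f)g=P(fg),\qquad\text{with domain }\{g\in F: fg\in L^2(\mu)\}.$$
Clearly $\|T(f)\|\le\|f\|_\infty$. For a subspace $\mathcal D\subset L^\infty(\mu)$, let $\mathcal T_{\rm lin}(\mathcal D)$ be the norm closure of $\{T(f):f\in\mathcal D\}$.

The phase space is the Hilbert space
$$H=\Big\{z\in\mathbb C^J:\sum_j|z_j|^2/t_j<\infty\Big\},\qquad (z,y)=\sum_j z_j\overline{y_j}/t_j,$$
with symplectic form $\sigma(z,y)=\operatorname{Im}(z,y)$. The functions $w_j/\sqrt{t_j}$ are orthonormal in $L^2(\mu)$. So for $z\in H$ the sum $\zeta_z(w)=\sum_j w_j\overline{z_j}/t_j$ converges in $L^2(\mu)$. Put
$$\ell_z=2\operatorname{Im}\zeta_z=2\sigma(\cdot,z),\qquad \phi(z)=T(\ell_z).$$
The field operator $\phi(z)$ is self-adjoint (Lemma 2). For $\lambda\in\Lambda=\mathbb C\setminus i\mathbb R$, the quantum and classical resolvents are
$$R(\lambda,z)=(\phi(z)-i\lambda)^{-1},\qquad r(\lambda,z)=(\ell_z-i\lambda)^{-1}.$$
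For a nonempty set $S\subset H$, define
$$\mathcal R(S)=C^*\big(R(\lambda,z):\lambda\in\Lambda,\ z\in S\big)\subset\mathcal L(F),$$
$$\mathcal C(S)=C^*\big(r(\lambda,z):\lambda\in\Lambda,\ z\in S\big)\subset L^\infty(\mu).$$
Then $\mathcal R(H)$ is the resolvent algebra of Buchholz and Grundling [3] in the Fock–Bargmann representation.

**Theorem 1.** *For every nonempty set $S\subset H$,*
$$\mathcal R(S)=\mathcal T_{\rm lin}(\mathcal C(S))=C^*\big(T(f):f\in\mathcal C(S)\big).\tag{1}$$
*More precisely, for any fixed vectors $z_1,\dots,z_m\in H$,*
$$\overline{\operatorname{span}}\,\big\{R(\lambda_1,z_1)\cdots R(\lambda_m,z_m)\big\}=\overline{\operatorname{span}}\,\big\{T\big(r(\lambda_1,z_1)\cdots r(\lambda_m,z_m)\big)\big\},\tag{2}$$
*where $\lambda_1,\dots,\lambda_m$ range over $\Lambda$ and the closures are in operator norm.*

### Previous results

Bauer and Fulsche [1] obtain the following, in the numbering of the arXiv version. Their classical generators are $(\lambda-2i\sigma(\cdot,z))^{-1}=i\,r(-\lambda,z)$, so their algebras $\mathcal R_{cl}$ and $\mathcal R_{cl,V}$ are our $\mathcal C(H)$ and $\mathcal C(V)$.

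- **(A)** $\mathcal R(\mathbb C^n)=\mathcal T_{\rm lin}(\mathcal D_0)=C^*(T(f):f\in\mathcal D_0)$ for a closed translation-invariant space $\mathcal D_0$ of bounded uniformly continuous functions. The first equality determines $\mathcal D_0$ (Theorems 4.5 and 4.10).
- **(B)** $\mathcal R(V)=\mathcal T_{\rm lin}(\mathcal C(V))$ for every Lagrangian subspace $V\subset\mathbb C^n$ (Theorem 4.19).
- **(C)** $\mathcal D_0=\mathcal C(\mathbb C)$ when $n=1$ (Theorem 4.25). The case $n>1$ is left open there.
- **(D)** $\mathcal R(\mathbb C^n)$ is generated by the Toeplitz operators with symbols in the closure of $\sum_V\mathcal C(V)$, where $V$ runs over the Lagrangian subspaces (Proposition 4.26).
- **(E)** $\mathcal R(H)\subset C^*(T(f):f\in\mathcal C(H))$ when $J=\mathbb N$ and $\sum t_j<\infty$ (Theorem 5.4).

Their finite-dimensional arguments use Werner's correspondence theorem [11, 6], Gelfand theory and a compactification by affine subspaces. The infinite-dimensional case has a separate proof.

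The simplest earlier proof known to me is that of van Nuland [9, §§2–3]. He shows, in any dimension, that a Berezin quantization maps the classical resolvent algebra onto a dense subset of the resolvent algebra. Once his map is identified with $f\mapsto T(f)$, this is (1) for $S=H$. His proof has five steps.

1. The Schwartz cylinder functions span a dense subalgebra of the classical algebra.
2. Cylinder functions over different subspaces are linearly independent, so their Weyl quantization is well defined.
3. The Weyl quantizations form an algebra, by Schwartz estimates for a twisted convolution.
4. The closure of this algebra is the resolvent algebra, by functional calculus and induction on the dimension of the subspace.
5. Berezin quantization is bounded, by a Stone–von Neumann reduction to finite dimensions. Its range has the same closure, by inverting the heat flow on band-limited functions.

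In finite dimensions there are also general theorems on when $\mathcal T_{\rm lin}(\mathcal D)$ is an algebra [6, 12, 7]. The recent preprint [13] is on this subject and cites [1]. I have not been able to consult its text, so my comparison does not cover it.

### What is new

The contribution is the proof in Section 3. It compares the two algebras one word in the generators at a time. No auxiliary symbol class is introduced, and no space has to be shown to be closed under multiplication. The integrals are taken over $\mathbb R^m$ rather than over a subspace of $H$, so linear and symplectic relations among the $z_j$ play no role. The five steps above are replaced by two integral formulas and the Weierstrass approximation theorem. No correspondence theory is used.

The ingredients have precedents. That Weyl operators are Toeplitz operators is due to Berger and Coburn [2, 5]. The Laplace formula for resolvents is used in [3, 1]. Absorbing a Weyl phase or a Gaussian into a weight occurs in [9]. Georgescu and Iftimovici [8], building on work of Kastler, describe closed spans of resolvent products by $L^1$-averages of Weyl operators.

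Section 2 proves the standard facts about Weyl operators, so that no lemma of these papers is assumed. Section 4 deduces (A)–(E), with (C) for every $n$ and with equality in (E). Section 5 gives, as a by-product, a short proof of a theorem of Buchholz and van Nuland [4].

## 2. Standard facts about Weyl operators

Call a set *total* if its linear span is dense. Define
$$W_z=e^{\|z\|^2/2}\,T(e^{i\ell_z}),\qquad z\in H.\tag{3}$$

**Lemma 2.** *The operators $W_z$ are unitary, the operators $\phi(z)$ are self-adjoint, and*
$$W_zW_y=e^{-i\sigma(z,y)}W_{z+y},\qquad W_{sz}=e^{is\phi(z)}\quad(s\in\mathbb R).$$

*Proof.* The functions $K_a=e^{\zeta_a}$, $a\in H$, form a total subset of $F$, and
$$\langle K_a,K_b\rangle=e^{(b,a)}.$$
In finitely many variables this is the usual reproducing kernel formula. In infinitely many variables, apply it to the truncations $a^N$ of $a$. It shows that $(K_{a^N})$ is Cauchy in $F$, and a subsequence converges almost everywhere to $K_a$. So $K_a\in F$ and the formula passes to the limit. Totality holds because each polynomial involves only finitely many variables.

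Since $e^{i\ell_z}=K_z\overline{K_{-z}}$, we have
$$\langle e^{i\ell_z}K_a,K_b\rangle=\langle K_{a+z},K_{b-z}\rangle=e^{-(z,a+z)}\langle K_{a+z},K_b\rangle .$$
Hence
$$W_zK_a=e^{-\|z\|^2/2-(z,a)}K_{a+z},$$
so $W_z$ is the usual Weyl operator. Substitution gives $\langle W_zK_a,W_zK_b\rangle=\langle K_a,K_b\rangle$ and $W_zW_yK_a=e^{-i\sigma(z,y)}W_{z+y}K_a$. As $W_0=1$, this proves unitarity and the product rule.

The unitary group $s\mapsto W_{sz}$ is strongly continuous, by (3) and dominated convergence. By Stone's theorem it equals $e^{isA}$ for a self-adjoint $A$. If $g\in F$ and $\ell_zg\in L^2(\mu)$, then differentiating
$$W_{sz}g=e^{s^2\|z\|^2/2}P(e^{is\ell_z}g)$$
at $s=0$ gives $g\in D(A)$ and $Ag=P(\ell_zg)$. Conversely, if $g\in D(A)$, then
$$u(s)=\int\cos(s\ell_z)\,|g|^2\,d\mu=e^{-s^2\|z\|^2/2}\operatorname{Re}\langle e^{isA}g,g\rangle$$
is an even $C^2$ function. By Fatou's lemma,
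$$\int\ell_z^2|g|^2\,d\mu\le\lim_{s\to0}\frac{2(u(0)-u(s))}{s^2}<\infty .$$
Thus $A=\phi(z)$. ∎

## 3. Proof of Theorem 1

Fix $z_1,\dots,z_m\in H$. Define a linear contraction $\Phi:L^1(\mathbb R^m)\to\mathcal L(F)$ by the strong integral
$$\Phi(h)=\int_{\mathbb R^m}h(s)\,W_{s_1z_1}\cdots W_{s_mz_m}\,ds .$$
We show that both sides of (2) equal the closure of the range of $\Phi$.

**Step 1: two formulas.** For $\lambda\in\Lambda$, let $\varepsilon$ be the sign of $\operatorname{Re}\lambda$ and put $h_\lambda(s)=i\varepsilon\,e^{\lambda s}\,\mathbf 1_{\{\varepsilon s<0\}}$. Then $h_\lambda\in L^1(\mathbb R)$ and
$$\frac1{x-i\lambda}=\int_{\mathbb R}h_\lambda(s)\,e^{isx}\,ds\qquad(x\in\mathbb R).\tag{4}$$
For $\boldsymbol\lambda\in\Lambda^m$ put $h_{\boldsymbol\lambda}(s)=h_{\lambda_1}(s_1)\cdots h_{\lambda_m}(s_m)$. Apply (4) to each operator $\phi(z_j)$ by the spectral theorem, and multiply. This gives
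$$R(\lambda_1,z_1)\cdots R(\lambda_m,z_m)=\Phi(h_{\boldsymbol\lambda}).\tag{5}$$

The map $z\mapsto\ell_z$ is real-linear. So (3) and the product rule give
$$T\big(e^{i\sum_js_j\ell_{z_j}}\big)=c(s)\,W_{s_1z_1}\cdots W_{s_mz_m},$$
where
$$c(s)=\exp\Big(-\tfrac12\Big\|\sum_js_jz_j\Big\|^2+i\sum_{j<k}s_js_k\,\sigma(z_j,z_k)\Big).$$
Now apply (4) to each function $\ell_{z_j}$, multiply, and integrate against $g_1\overline{g_2}\,d\mu$ with $g_1,g_2\in F$. By Fubini's theorem,
$$T\big(r(\lambda_1,z_1)\cdots r(\lambda_m,z_m)\big)=\Phi(c\,h_{\boldsymbol\lambda}).\tag{6}$$

**Step 2: both families of weights are total in $L^1(\mathbb R^m)$.** Let $O$ be one of the $2^m$ open orthants. The substitution $x_j=e^{-|s_j|}$ gives an isometry
$$h\longmapsto \frac{h(s(x))}{x_1\cdots x_m}$$
of $L^1(O)$ onto $L^1((0,1)^m)$. Consider those $h_{\boldsymbol\lambda}$ with $\boldsymbol\lambda\in(\mathbb Z\setminus\{0\})^m$ that vanish outside $O$. They are sent to nonzero multiples of the monomials $\prod_jx_j^{|\lambda_j|-1}$, and every monomial occurs. By the Weierstrass theorem, the family $\{h_{\boldsymbol\lambda}\}$ is therefore total in $L^1(\mathbb R^m)$.

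The function $c$ is bounded, continuous and nowhere zero. So multiplication by $c$ is a bounded operator on $L^1(\mathbb R^m)$ whose range contains $C_c(\mathbb R^m)$. Hence the family $\{c\,h_{\boldsymbol\lambda}\}$ is total too.

**Step 3: conclusion.** By (5), (6) and Step 2, both sides of (2) equal $\overline{\Phi(L^1(\mathbb R^m))}$. This proves (2).

We have $R(\lambda,z)^*=R(-\bar\lambda,z)$ and $\overline{r(\lambda,z)}=r(-\bar\lambda,z)$. So $\mathcal R(S)$ and $\mathcal C(S)$ are the closed linear spans of the products of their generators. Take the closed span of (2) over all $m\ge1$ and all $z_1,\dots,z_m\in S$. Since $T$ is a linear contraction on $L^\infty(\mu)$, we get $\mathcal R(S)=\mathcal T_{\rm lin}(\mathcal C(S))$. This space is thus a $C^*$-algebra, which gives the second equality in (1). ∎

**Remark 3.** Step 2 uses only integer values of $\lambda$. So the spaces in (1) and (2) are unchanged if $\Lambda$ is replaced by $\mathbb R\setminus\{0\}$, as in [3].

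## 4. The theorems of Bauer and Fulsche

It remains to see that the symbol space in (A) is unique. This is a known part of Werner's theory [11, 6], and we include a direct proof.

Let $H=\mathbb C^n$, and write $\operatorname{BUC}(\mathbb C^n)$ for the bounded uniformly continuous functions. The Berezin transform of $A\in\mathcal L(F)$ is $\widetilde A(a)=\langle AK_a,K_a\rangle/\|K_a\|^2$.

**Lemma 4.** *Every closed translation-invariant subspace $\mathcal D\subset\operatorname{BUC}(\mathbb C^n)$ is the uniform closure of $\{\widetilde A:A\in\mathcal T_{\rm lin}(\mathcal D)\}$. In particular, $\mathcal T_{\rm lin}(\mathcal D)$ determines $\mathcal D$.*

*Proof.* The Berezin transform of $T(f)$ is
$$Bf(a)=e^{-\|a\|^2}\int f(w)\,e^{2\operatorname{Re}(w,a)}\,d\mu(w)=\int f(a+w)\,d\mu(w).$$
Since $\|\widetilde A\|_\infty\le\|A\|$, it suffices to show that $B\mathcal D$ is a dense subspace of $\mathcal D$.

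For $f\in\mathcal D$ write $f_w=f(\cdot+w)$. The map $w\mapsto f_w$ is bounded and continuous with values in $\mathcal D$. Hence $Bf=\int f_w\,d\mu(w)$ lies in $\mathcal D$.

Suppose that $\omega\in\mathcal D^*$ vanishes on $B\mathcal D$. The bounded continuous function $u(w)=\omega(f_w)$ satisfies $Bu(a)=\omega(B(f_a))=0$. Thus
$$\int u(w)\,e^{2\operatorname{Re}(w,a)}\,d\mu(w)=0\qquad(a\in\mathbb C^n).$$
The integral extends to an entire function of the $2n$ real coordinates of $a$, so the Fourier transform of $u\,d\mu$ vanishes. Therefore $\omega(f)=u(0)=0$. The Hahn–Banach theorem finishes the proof. ∎

**Corollary 5.** *For every $n$ and every nonempty $S\subset\mathbb C^n$, the algebra $\mathcal C(S)$ is the unique closed translation-invariant subspace $\mathcal D\subset\operatorname{BUC}(\mathbb C^n)$ with $\mathcal T_{\rm lin}(\mathcal D)=\mathcal R(S)$. It is the uniform closure of $\{\widetilde A:A\in\mathcal R(S)\}$.*

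*Proof.* Each $r(\lambda,z)$ is bounded and Lipschitz, and $r(\lambda,z)(\cdot+a)=r(\lambda+i\ell_z(a),z)$. So $\mathcal C(S)$ is a closed translation-invariant subspace of $\operatorname{BUC}(\mathbb C^n)$. Apply Theorem 1 and Lemma 4. ∎

The statements of [1] now follow.

- Taking $S=\mathbb C^n$ gives **(A)**, and gives **(C)** in every dimension: $\mathcal D_0=\mathcal C(\mathbb C^n)$.
- Taking $S=V$ gives **(B)**.
- The Toeplitz algebra in **(D)** lies in $\mathcal R(\mathbb C^n)$ by (1), and it contains each $\mathcal R(V)$ by (B). Every vector lies in a Lagrangian subspace, so this algebra contains every resolvent and equals $\mathcal R(\mathbb C^n)$.
- Taking $J=\mathbb N$ and $S=H$ gives **(E)**, with equality. When $\sum t_j<\infty$, the measure $\mu$ is carried by $\ell^2$, and our $F$ and $H$ are the spaces $F^2_{\mathbf t}(\ell^2)$ and $\mathcal H_{1/2}$ of [1].

## 5. A by-product: single resolvents suffice

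This section is not needed for the results above. Buchholz and van Nuland [4] proved that the resolvents themselves are total in the resolvent algebra, using compactness arguments and Mazur's lemma. They also mention a route through Berezin quantization and the analogous classical result of van Nuland [10]. We follow that route, and obtain the classical result from Feynman's parameter formula.

**Corollary 6.** *Let $V\subset H$ be a real subspace. Then $\mathcal C(V)$ is the closed span of the functions $r(\lambda,z)$, and $\mathcal R(V)$ is the closed span of the operators $R(\lambda,z)$, where $z\in V$ and $\lambda\in\mathbb R\setminus\{0\}$.*

*Proof.* Let $E$ be the closed span of these functions. It is closed under complex conjugation. Put $r_z=r(1,z)$, so that $r(\lambda,z)=\lambda^{-1}r_{z/\lambda}$. To show that $E$ is an algebra, it suffices to show that $r_xr_y\in E$ for $x,y\in V$.

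For $z\in V$, the square $r_z^2$ lies in $E$, because it is the uniform limit of $(r(\lambda,z)-r_z)/(i(\lambda-1))$ as $\lambda\to1$. For real $a,b$, Feynman's formula reads
$$\frac1{(a-i)(b-i)}=\int_0^1\frac{d\tau}{(a+\tau(b-a)-i)^2}.$$
For all $a,b$, the total variation of the integrand is at most that of $(u-i)^{-2}$ on $\mathbb R$, which is $\int_{\mathbb R}2(1+u^2)^{-3/2}\,du=4$. So the Riemann sum with $N$ equal steps has error at most $4/N$. Taking $a=\ell_x(w)$ and $b=\ell_y(w)$ gives
$$\Big\|r_xr_y-\frac1N\sum_{k=1}^N r_{x+\frac kN(y-x)}^{\,2}\Big\|_\infty\le\frac4N .$$
Thus $E$ is a $C^*$-algebra, and $E=\mathcal C(V)$ by Remark 3.

By (1), $\mathcal R(V)$ is then the closed span of the operators $T(r(\lambda,z))$. By (2) with $m=1$ and Remark 3, this is the closed span of the operators $R(\lambda,z)$. ∎

In particular, the sum $\sum_V\mathcal C(V)$ in (D) is dense in $\mathcal C(\mathbb C^n)$. This is the question raised at the end of Section 4 of [1].
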